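# A short proof of the half-plane criterion for parabolic semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elin, Khavinson, Reich and Shoikhet considered Koenigs functions $h$ with $h'(z)\sim\mu(1-z)^{-1-\alpha}$. They proved that $h$ maps the disk into a horizontal half-plane if and only if $t(1-|F_t(z)|)/|1-F_t(z)|$ is bounded along the orbits of the associated semigroup. We prove their theorem, with all its supplementary assertions, by computing the limit of this quantity. The proof uses only calculus and Montel's theorem, and the limit formula holds under a weaker hypothesis.

## 1. Results and earlier work

Let $\Delta$ be the unit disk. Let $\Sigma$ be the class of univalent functions $h:\Delta\to\mathbb C$ such that $h(0)=0$, $h(\Delta)+t\subset h(\Delta)$ for all $t\ge0$, and
$$F_t(z):=h^{-1}(h(z)+t)\longrightarrow 1\qquad(t\to\infty)$$
for every $z\in\Delta$. Put
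$$Q_t(z)=\frac{t\,(1-|F_t(z)|)}{|1-F_t(z)|}.$$
Arguments, logarithms and powers take their principal values. Limits as $z\to1$ are unrestricted unless they are called angular.

The following is the main theorem of [6] on parabolic semigroups. We use the numbering of the arXiv version.

**Theorem A** ([6, Theorem 18]). *Let $h\in\Sigma$ and $\alpha\in(0,2]$, and suppose that*
$$\lim_{z\to1}(1-z)^{1+\alpha}h'(z)=\mu\in\mathbb C\setminus\{0\}.\tag{H}$$
*Then $h(\Delta)$ lies in a horizontal half-plane if and only if $\sup_{t\ge0}Q_t(z)<\infty$ for some, equivalently every, $z\in\Delta$. In that case:*

- *(a) $\alpha\le1$;*
- *(b) $|\arg\mu|=\pi\alpha/2$;*
- *(c) every orbit $F_t(z)$ converges to $1$ tangentially;*
- *(d) if $b\in\mathbb R$ and $h(\Delta)\subset\{ibz/(1-z):z\in\Delta\}$, then $b\arg\mu>0$.*

The condition $\mu\neq0$ is implicit in [6]. It is needed, since $h(z)=iz/(1-z)$ would otherwise qualify with $\alpha=2$.

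### Earlier work

The only proof of the full statement that I know is the original one. It uses the Koebe distortion theorem to compare $Q_t(z)$ with the distance from $h(z)+t$ to $\partial h(\Delta)$, and then quotes a criterion for half-plane containment in terms of that distance. It also uses a separate theorem on orbit asymptotics, going back to [7], which rests on the Berkson–Porta representation and a lemma on functions of positive real part. For (d) it conjugates the semigroup to a parabolic group and applies a generalized Lindelöf theorem and the Julia–Wolff–Carathéodory theorem.

Three later results are closely related.

- Betsakos [2] showed that a parabolic semigroup has positive hyperbolic step exactly when $h(\Delta)$ lies in a horizontal half-plane.
- Kourou, Theodosiadis and Zarvalis [8, Theorem 1.3] proved a harmonic measure estimate that amounts to $Q_t(z)=O(1)$ when $h(\Delta)$ lies in a horizontal half-plane and contains a sector.
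- Elin and Jacobzon [5, Lemma 2.1] recovered $h$, under (H), as a limit of differences of powers of two orbits. Formula (4) below is a logarithmic form of their limit. Like them, we obtain it by differentiating Abel's equation.

### What is new

We prove Theorem A without any of the tools of the original proof listed above, by replacing the two-sided distortion estimate with an identity. Put
$$m_-=\inf_\Delta\operatorname{Im}h,\qquad m_+=\sup_\Delta\operatorname{Im}h,$$
$$D(z)=\min\{\operatorname{Im}h(z)-m_-,\ m_+-\operatorname{Im}h(z)\}\in(0,\infty].$$
For any $z$, the number $D(z)$ is finite exactly when $h(\Delta)$ lies in a horizontal half-plane.

**Theorem B.** *Let $h\in\Sigma$, and suppose that*
$$\lim_{z\to1}\frac{(1-z)h'(z)}{h(z)}=\alpha\in(0,\infty).\tag{V}$$
*Then for every $z\in\Delta$,*
$$\lim_{t\to\infty}Q_t(z)=\frac{D(z)}{\alpha}.$$

Condition (H) implies (V), as Step 1 shows. Condition (V) also allows logarithmic factors, as in $h(z)=\frac1{1-z}\log\frac1{1-z}$. I have not found this limit formula in the literature, even under (H).

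The idea is to view the disk as a strip. Near the point that an orbit reaches at time $t$, the map $h$ is almost a dilation by the factor $\alpha t$. So the distance from the orbit to the lower edge of the strip, multiplied by $\alpha t$, measures how far $\operatorname{Im}h$ can still decrease.

Section 2 contains the complete proof of both theorems. Section 3, which is not needed for them, gives short proofs of the companion Theorems 7, 12 and 23 of [6] in the same coordinate.

## 2. Proof of Theorems A and B

### Step 1. Pass to a strip

The map
$$s=x+iy=\log\frac{1+z}{1-z}$$
sends $\Delta$ conformally onto $S=\{|y|<\pi/2\}$, and $z\to1$ corresponds to $x\to+\infty$. Put $G(s)=h(z)$. Then
$$G'(s)=\tfrac12(1-z^2)h'(z),\qquad \cos y=\frac{1-|z|^2}{|1-z^2|}.\tag{1}$$
So (V) says that
$$G'(s)/G(s)\to\alpha\qquad\text{as }x\to+\infty,\text{ uniformly in }y.\tag{2}$$

Condition (H) says that $G'(s)=ce^{\alpha s}+o(e^{\alpha x})$ uniformly in $y$, where $c=2^{-\alpha}\mu$. Integrating from $0$ to $x$, and then vertically to $s$, gives
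$$\alpha G(s)=ce^{\alpha s}+o(e^{\alpha x}).\tag{3}$$
Hence (H) implies (2). Steps 2 and 3 assume only (2).

### Step 2. Two consequences of (2)

Let $\Phi_t:S\to S$ be $F_t$ in the new coordinate, so that $G\circ\Phi_t=G+t$. By Montel's theorem, $F_t\to1$ locally uniformly. Hence (2) gives $G'\circ\Phi_t\sim\alpha(G+t)\sim\alpha t$ locally uniformly in $S$. Since $(G'\circ\Phi_t)\,\Phi_t'=G'$, it follows that $\alpha t\,\Phi_t'\to G'$ locally uniformly. Integrating,
$$\alpha t\,\big(\Phi_t(s)-\Phi_t(\sigma)\big)\to G(s)-G(\sigma)\qquad(s,\sigma\in S).\tag{4}$$

Now fix $z\in\Delta$, let $s$ be the corresponding point of $S$, and write $s_t=\Phi_t(s)$ and $y_t=\operatorname{Im}s_t$. We have $G(s_t)\sim t$. Integrating (2) vertically from $s_t$ therefore gives
$$G(s_t+iu)\sim te^{i\alpha u},\qquad G'(s_t+iu)\sim\alpha te^{i\alpha u}\qquad(t\to\infty),\tag{5}$$
uniformly over real $u$ with $s_t+iu\in S$.

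### Step 3. The distance to the edge

We claim that
$$\lim_{t\to\infty}\alpha t\left(y_t+\frac\pi2\right)=\operatorname{Im}h(z)-m_-,\tag{6}$$
whether the right side is finite or infinite.

*Lower bound.* For every $\sigma\in S$ we have $\operatorname{Im}\Phi_t(\sigma)>-\pi/2$. So (4) gives
$$\liminf_{t\to\infty}\alpha t\left(y_t+\frac\pi2\right)\ge\operatorname{Im}h(z)-\operatorname{Im}G(\sigma).$$
Take the supremum over $\sigma$.

*Upper bound.* Let $0<r<\limsup_{t\to\infty}\alpha t(y_t+\pi/2)$. Along a sequence $t\to\infty$, the vertical segment from $s_t$ to $s_t-ir/(\alpha t)$ lies in $S$. On this segment $G'\sim\alpha t$ by (5), so
$$G\Big(s_t-\frac{ir}{\alpha t}\Big)=h(z)+t-ir+o(1).$$
Taking imaginary parts gives $m_-\le\operatorname{Im}h(z)-r$. This proves (6).

Replacing $h$ by $\overline{h(\bar z)}$ reflects the picture in the real axis. Thus also $\alpha t(\pi/2-y_t)\to m_+-\operatorname{Im}h(z)$. With $\delta_t=\pi/2-|y_t|$, we conclude that
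$$\alpha t\,\delta_t\to D(z).$$
By (1), $Q_t(z)\sim t\cos y_t=t\sin\delta_t$. If $D(z)<\infty$, then $\delta_t\to0$ and $\sin\delta_t\sim\delta_t$. If $D(z)=\infty$, use $\sin\delta_t\ge2\delta_t/\pi$. In both cases $Q_t(z)\to D(z)/\alpha$.

This proves Theorem B. Since $t\mapsto Q_t(z)$ is continuous on $[0,\infty)$, it also proves the equivalence in Theorem A.

### Step 4. Assertions (a)–(d)

Assume (H), and suppose that $m_->-\infty$. By (6), $y_t\to-\pi/2$. This means that $\arg(1-F_t(z))\to\pi/2$, which is (c).

For fixed $u\in(0,\pi)$, the point $s_t+iu$ lies in $S$ for large $t$. By (5),
$$\sin\alpha u=\lim_{t\to\infty}\frac{\operatorname{Im}G(s_t+iu)}t\ge\lim_{t\to\infty}\frac{m_-}t=0.$$
As this holds for all $u\in(0,\pi)$, we get $\alpha\le1$, which is (a).

By (3), $ce^{\alpha s_t}\sim\alpha t$, so $\mu e^{i\alpha y_t}\to|\mu|$. Hence $\arg\mu=\pi\alpha/2$.

If instead $m_+<\infty$, reflection gives (a), (c) and $\arg\mu=-\pi\alpha/2$. So (b) holds in both cases.

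Finally, the half-plane in (d) is $\{\operatorname{Im}w>-b/2\}$ if $b>0$, and $\{\operatorname{Im}w<-b/2\}$ if $b<0$. Thus $b>0$ forces $m_->-\infty$ and $\arg\mu>0$, while $b<0$ forces $m_+<\infty$ and $\arg\mu<0$. This is (d). ∎

## 3. The companion theorems

The results of this section are known, apart from small sharpenings of their statements in [6]. We keep the notation of Steps 1 and 2, but no longer assume (V). We use three classical facts; see [1, 3].

- **Schwarz–Pick lemma.** A holomorphic self-map of $S$ does not expand the hyperbolic metric $|ds|/\cos y$.
- **Berkson–Porta inequality.** If $h\in\Sigma$, then $\operatorname{Re}[(1-z)^2h'(z)]\ge0$. Equivalently, the function $p$ defined on the right half-plane by $p(e^s)=e^s/G'(s)$ has $\operatorname{Re}p\ge0$.
- **Julia–Wolff–Carathéodory theorem.** If $p$ is holomorphic on the right half-plane and $\operatorname{Re}p\ge0$, then $p(w)/w$ has angular limit $\lambda:=\inf_w\operatorname{Re}p(w)/\operatorname{Re}w$ at infinity.

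A *substrip* is a set $\{|y|\le\eta\}$ with $0<\eta<\pi/2$. Nontangential approach to $1$ means that $x\to+\infty$ within a substrip. Substrips are the closed hyperbolic neighbourhoods of $\mathbb R$ in $S$, so the Schwarz–Pick lemma gives:

**(N)** If one orbit stays in a substrip, then the orbits starting in any given compact set stay in a common substrip.

### The strip theorem

**Proposition 1.** *For $h\in\Sigma$, the angular limit $\mu$ of $(1-z)h'(z)$ at $1$ exists in $(0,\infty]$, and*
$$2\mu=\sup_{z\in\Delta}(1-|z|^2)|h'(z)|=\frac2\pi(m_+-m_-).$$
*If these quantities are finite, then all orbits converge nontangentially, and $\operatorname{Im}h(r)\to(m_++m_-)/2$ as $r\to1^-$.*

This contains [6, Theorem 7], where the supremum is placed between $2\mu$ and $4\mu$. For the width of the strip, see also [4].

*Proof.* We have $1/G'(s)=p(e^s)/e^s\to\lambda$ in substrips, so $\mu=1/\lambda$. By (1), the supremum equals $B=\sup_S2|G'(s)|\cos y$. Letting $s\to+\infty$ along $\mathbb R$ gives $2\mu\le B$.

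Put $W=m_+-m_-$. If $W<\infty$, a translate of $\pi G/W$ maps $S$ into $S$, and Schwarz–Pick gives $B\le2W/\pi$. For the equalities, it remains to show that $\lambda W\le\pi$ when $\lambda>0$.

The curve $w_t=e^{s_t}$ satisfies $\dot w_t=w_t/G'(s_t)=p(w_t)$. Since $\Phi_t'(s)=G'(s)/G'(s_t)$, Schwarz–Pick gives $1/|G'(s_t)|\le C\cos y_t$, with $C$ independent of $t$. Hence
$$|\dot w_t|\le C\operatorname{Re}w_t\le(C/\lambda)\operatorname{Re}\dot w_t.$$
Integration gives $|w_t-w_0|\le(C/\lambda)\operatorname{Re}w_t$, so the orbit is nontangential. By (N), $\Phi_t'\to\lambda G'$ locally uniformly. Therefore, for all $s,\sigma\in S$,
$$\lambda\operatorname{Im}\big(G(s)-G(\sigma)\big)=\lim_{t\to\infty}\operatorname{Im}\big(\Phi_t(s)-\Phi_t(\sigma)\big)\le\pi.$$
Thus $\lambda W\le\pi$.

Finally, $\operatorname{Im}(G(x+iy)-G(x))\to\mu y$ for each $|y|<\pi/2$. So every cluster value of $\operatorname{Im}G(x)$ at $+\infty$ lies in $[m_-+\pi\mu/2,\ m_+-\pi\mu/2]$. This interval is the single point $(m_++m_-)/2$. ∎

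### Rates and slopes

**Proposition 2** ([6, Theorem 12]; see also [7]). *Let $h\in\Sigma$ and $\alpha>0$, and suppose that (H) holds as an angular limit. Then $\alpha\le2$ and*
$$|\arg\mu|\le\frac\pi2\min\{\alpha,2-\alpha\}.$$
*If some orbit is nontangential, or if the limit in (H) is unrestricted, then for every $z\in\Delta$,*
$$t(1-F_t(z))^\alpha\to\frac\mu\alpha,\qquad\arg(1-F_t(z))\to\frac{\arg\mu}\alpha.$$
*In particular, $|\arg\mu|<\pi\alpha/2$ if some orbit is nontangential.*

*Proof.* We have $G'(s)\sim ce^{\alpha s}$ in substrips, and $\operatorname{Re}(e^{-s}G'(s))\ge0$. Hence $\cos(\arg\mu+(\alpha-1)y)\ge0$ for all $|y|<\pi/2$. This forces
$$|\arg\mu|+|\alpha-1|\frac\pi2\le\frac\pi2,$$
which gives the first two assertions.

The integration in Step 1 proves (3) in every substrip, and in all of $S$ if the limit is unrestricted. Using (N) in the nontangential case, we get $ce^{\alpha s_t}\sim\alpha t$ along every orbit. This is the first limit. It shows that $\alpha\arg(1-F_t(z))-\arg\mu\to0$ modulo $2\pi$. This difference has modulus at most $3\pi/2$, so it tends to $0$. ∎

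### Strongly tangential convergence

An orbit converges *strongly tangentially* if
$$\varepsilon(z):=\lim_{t\to\infty}\frac{|1-F_t(z)|^2}{1-|F_t(z)|^2}>0.$$

**Proposition 3.** *Let $h\in\Sigma$ satisfy (H) with $\alpha\in[0,2]$. If $\alpha\ne1$, then $\varepsilon\equiv0$. If $\alpha=1$, then*
$$\varepsilon(z)=\frac{|\mu|}{2D(z)}\qquad(z\in\Delta).$$

*Proof.* If $\alpha=0$ or $\alpha>1$, the orbits are nontangential by Proposition 1 or 2, so $\varepsilon\equiv0$. For $0<\alpha\le1$, write
$$\frac{|1-F_t|^2}{1-|F_t|^2}=\frac{t\,|1-F_t|}{(1+|F_t|)\,Q_t}.$$
By Theorem B, the denominator tends to $2D/\alpha\in(0,\infty]$. By Proposition 2, the numerator tends to $0$ if $\alpha<1$, and to $|\mu|$ if $\alpha=1$. ∎

Thus one orbit, or equivalently every orbit, converges strongly tangentially exactly when $\alpha=1$ and $h(\Delta)$ lies in a horizontal half-plane. In that case Step 4 shows that $\mu$ is purely imaginary. Taking $z=0$, the boundary of the smallest such half-plane is the line
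$$\operatorname{Im}w=-\frac{\operatorname{Im}\mu}{2\varepsilon(0)}.$$
The domain $h(\Delta)$ lies above this line if $\operatorname{Im}\mu>0$, and below it if $\operatorname{Im}\mu<0$. This proves [6, Theorem 23], and shows that the bound on $\operatorname{Im}h$ given there is optimal for every such $h$.
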